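# Bipolarons at arbitrarily large Hubbard repulsion in strongly interacting electron–phonon systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-electron Holstein Hubbard model with quantum phonons is analysed on the infinite hypercubic lattice. At strong coupling its bipolaron is commonly taken to dissociate at $U=4\varepsilon_p$. We prove that in two or more dimensions a singlet pair remains bound for every $U$, including $U=\infty$. This holds at any phonon frequency once the coupling is large enough. It also holds at any coupling that self-traps a single electron, once the frequency is small enough. We derive the leading strong-coupling interaction of two polarons at arbitrary separation and establish the corresponding bipolaron bands. On the square lattice the pair passes through the separations $(1,0)$, $(1,1)$, $(2,1)$, $(2,2)$ and $(3,2)$ as $U$ grows. At $U=\infty$ it is bound by $12t^{10}/(2\varepsilon_p)^9$ to leading order.

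PACS numbers: 71.38.Mx, 71.38.Ht, 71.10.Fd

## I. Introduction

Whether lattice distortions can pair electrons against a strong local repulsion is a basic question for polaronic theories of correlated oxides. The standard setting is the Holstein Hubbard model ($\hbar=1$),

$$
H=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}-\sqrt{\varepsilon_p\omega}\sum_i(b_i^\dagger+b_i)n_i+\omega\sum_i b_i^\dagger b_i ,\tag{1}
$$

which we consider on $\mathbb Z^d$ with $t>0$. The value $U=\infty$ means that double occupancy is excluded. Let $E_1$ and $E_2$ be the ground-state energies for one and two electrons. The electrons are bound if $E_B=E_2-2E_1<0$. We write

$$\Delta=2\varepsilon_p,\qquad u=U/\Delta .$$

Wellein, Röder and Fehske [1] diagonalized (1) on clusters of up to ten sites. They found separated polaron and bipolaron bands, and an inter-site bipolaron at large $U$, and expected these to persist on the infinite lattice. Bonča, Katrašnik and Trugman [2] treated the infinite chain, and Macridin, Sawatzky and Jarrell [3] the square lattice. Both works use the second-order energy $t^2/\varepsilon_p-4t^2/U$ of a nearest-neighbour singlet, which places the dissociation at $U=4\varepsilon_p$. Monte Carlo results for the cubic lattice also show unbinding at large $U$ [4].

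For classical phonons, Proville and Aubry [5] studied on-site, nearest-neighbour and quadrisinglet pairs in two dimensions, with a magnetic binding energy that vanishes as $U\to\infty$. On the chain, a static expansion gives a finite dissociation threshold [6]. Pairs of growing size appear before it is reached, and its strong-coupling value is $12\varepsilon_p$ (see Sec. 3.3.1 of Ref. [7]). For the Fröhlich model, sufficiently strong repulsion is known to exclude binding [8].

The purpose of this paper is to show that for $d\ge2$ the strongly coupled model (1) has no dissociation threshold. Two distant polarons can exchange their electrons along different lattice paths, which avoids the repulsion. In a singlet, the resulting Heitler–London energy [9] outweighs all repulsive terms. We prove this at strong coupling and in the adiabatic regime, without truncating the phonon space.

## II. Analytical Procedure

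Here and in Sec. III A we fix $d$, $t$, $\omega$ and a number $u_0>1$, use $\omega$ as the energy unit, and let $\Delta\to\infty$. All estimates are uniform in $u\in[u_0,\infty]$. The symbol $O(\Delta^{-\infty})$ means smaller than every power of $1/\Delta$, and $\tilde O(\Delta^{-k})$ means bounded by $\Delta^{-k}$ times a power of $\ln\Delta$. Singlets and triplets are symmetric and antisymmetric functions of the two electron positions.

For $N_{el}\le2$ electrons, the Lang–Firsov transformation [10] turns $H+N_{el}\varepsilon_p$ into

$$H'=H_0+T,\qquad H_0=\mathcal N+(U-\Delta)D .$$

Here $\mathcal N$ counts phonons and $D$ counts doubly occupied sites. Each hop in $T$ carries a displacement operator $W(f)=e^{b^\dagger(f)-b(f)}$ with $\|f\|^2=\Delta$. Let $P$ project onto $\ker H_0$, and put $Z(\beta)=Pe^{-\beta H'}P$.

### A. Path representation

The Dyson series in $T$ expresses $Z(\beta)$ as an integral over electron paths, as in Refs. [11]. Each jump carries the measure $t\,ds$, so the paths from a given configuration have total measure at most $e^{4dt\beta}$.

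Let $\mathbf n(s)$ be the vector of occupation numbers, continued as a constant on either side of $[0,\beta]$. If it jumps by $\nu_k$ at time $s_k$, the phonon vacuum expectation is $\exp(-\frac\Delta4\sum_{k,l}e^{-|s_k-s_l|}\nu_k\cdot\nu_l)$. After integration by parts, the weight of a path is $e^{-\mathcal S}$ with

$$
\mathcal S=\frac\Delta8\iint_{\mathbb R^2}e^{-|s-s'|}\,|\mathbf n(s)-\mathbf n(s')|^2\,ds\,ds'+(U-\Delta)\int D\,ds\ \ge0 .\tag{2}
$$

Suppose first that the initial and final occupations differ. Since occupations are integers, $\int|\mathbf n(s+h)-\mathbf n(s)|^2ds\ge2h$ for $h>0$. Hence $\mathcal S\ge\Delta/2$.

Suppose next that both equal $\mathbf m$, and let $A=\{s:\mathbf n(s)\ne\mathbf m\}$. For $s\in A$,

$$\int_{A^c\cap(-\infty,s)}e^{s'-s}ds'\ge e^{-|A\cap(-\infty,s)|},$$

and similarly for $s'>s$. Integrating over $s\in A$ and using $|\mathbf n(s)-\mathbf m|^2\ge2$ gives

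$$\mathcal S\ge\Delta\,(1-e^{-|A|}).\tag{3}$$

Expanding the square in (2) around $\mathbf m$ gives

$$\mathcal S=\int(\Delta\,n_{\rm out}+UD)\,ds+O(\Delta|A|^2),\tag{4}$$

where $n_{\rm out}$ is the number of electrons outside the initially occupied sites.

From now on $\beta$ equals $(\ln\Delta)^2$ or twice this value, and $\delta=(\ln\Delta)^3/\Delta$. By the Schur test, the off-diagonal part of $Z(\beta)$ has norm $O(\Delta^{-\infty})$. By (3), paths with $|A|>\delta$ contribute $O(\Delta^{-\infty})$ to the diagonal, and we discard them. For the remaining paths the error in (4) is $\tilde O(\Delta^{-1})$.

Call each component of $A$ an *excursion*. Define the *order* $j$ of a path as the number of intervals between consecutive jumps that lie in $A$. An excursion with $k\ge2$ jumps adds $k-1$ to the order. A path of order $j$ therefore has at most $2j$ jumps. Its jump times are fixed by at most $j$ starting times in $[0,\beta]$ and $j$ durations in $[0,\delta]$. Such paths have measure at most $(C\beta\delta)^j$, where $C$ depends only on $d$ and $t$. Thus

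$$\text{paths of order}\ \ge j\ \text{have total measure}\ \tilde O(\Delta^{-j}).\tag{5}$$

In particular, all diagonal elements of $Z(\beta)$ equal $1+\tilde O(\Delta^{-1})$.

### B. Effective Hamiltonian

Let $\Pi$ project onto the states with $D=0$ and $\mathcal N\le M=\Delta/64$. Normal ordering and the bound $\|e^{\pm b(f)}\Pi\|\le e^{\|f\|\sqrt M}$ give

$$\|\Pi W(f)\Pi\|\le e^{-\Delta/2+2\sqrt{\Delta M}}=e^{-\Delta/4}.$$

On the complement of $\Pi$ we have $H_0\ge c\Delta$ with $c>0$. Moreover, $\|T\|\le4dt$, and the spectrum of $H_0$ lies in $\{0\}\cup[1,\infty)$ for large $\Delta$. It follows that

$$\big\|\,|H_0-\zeta|^{-1/2}\,T\,|H_0-\zeta|^{-1/2}\big\|=O(\Delta^{-1/2})$$

for $|\zeta|=\frac12$ and for real $\zeta\le-\frac12$. The resolvent series converges at these points. Hence the spectral projection $\tilde P$ of $H'$ onto energies below $\frac12$ satisfies $\|\tilde P-P\|=O(\Delta^{-1/2})$.

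Take $\beta=(\ln\Delta)^2$. The operator $Y=e^{-\beta H'/2}\tilde PP$ maps ${\rm Ran}\,P$ bijectively onto ${\rm Ran}\,\tilde P$, and

$$Y^\dagger Y=Z(\beta)+O(e^{-\beta/2}),\qquad Y^\dagger e^{-\beta H'}Y=Z(2\beta)+O(e^{-\beta}).$$

Both errors are $O(\Delta^{-\infty})$. The map $\mathcal U=Y(Y^\dagger Y)^{-1/2}$ is unitary between these ranges and commutes with translations. Up to $O(\Delta^{-\infty})$, the operator $\mathcal U^\dagger e^{-\beta H'}\mathcal U$ is diagonal, with entries $Z_{\rm diag}(2\beta)/Z_{\rm diag}(\beta)$ close to 1. Taking logarithms,

$$\mathcal U^\dagger H'\mathcal U=\frac1\beta\ln\frac{Z_{\rm diag}(\beta)}{Z_{\rm diag}(2\beta)}+O(\Delta^{-\infty})\tag{6}$$

in operator norm. This implies $\|H'\tilde P\|=\tilde O(\Delta^{-1})$, and hence $\mathcal U=P+O(\Delta^{-1/2})$.

## III. Results

### A. Strong-coupling regime

#### 1. One-electron case

For one electron the diagonal element $Z_1(\beta)$ is the same at every site. Equation (6) gives a single band of width $O(\Delta^{-\infty})$, separated from all other states by at least $\omega/2$. Its energy is

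$$E_1=-\varepsilon_p+\beta^{-1}\ln[Z_1(\beta)/Z_1(2\beta)]+O(\Delta^{-\infty}).\tag{7}$$

Because the band is so narrow, an attraction of any finite order in $1/\Delta$ will bind two polarons. The second-order energy therefore cannot settle the question of dissociation.

#### 2. Two-electron case

Let $|z|$ be the lattice ($\ell^1$) distance, and let $N(z)$ be the number of shortest paths from $0$ to $z$. For a separation $R\neq0$ put

$$r=|R|,\qquad N=N(R),\qquad Q=\sum_{\substack{z\ne0,R\\|z|+|R-z|=r}}N(z)^2N(R-z)^2 .$$

Thus $Q$ counts the interior sites shared by two shortest paths from $0$ to $R$, summed over all ordered pairs of paths.

**Theorem 1.** *In each spin sector, the part of $H-2E_1$ belonging to energies $H<-2\varepsilon_p+\omega/2$ is unitarily equivalent to multiplication by a function $v(x-y)$ on unordered pairs of distinct sites, plus an operator of norm $O(\Delta^{-\infty})$. The equivalence commutes with translations. For fixed $R$,*

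$$v(R)=\frac{t^{2r}}{\Delta^{2r-1}}\big[w(R)+\tilde O(\Delta^{-1})\big],\tag{8}$$

*where for singlets and triplets, respectively,*

$$w_s=3Q-2(r-2)N^2-\frac{8Q}{u+2}-\frac{4N^2}{u},\qquad w_t=2rN^2-Q.\tag{9}$$

*For each fixed $r$, moreover, $\sup_{|R|\ge r}|v(R)|=\tilde O(\Delta^{1-2r})$.*

*Proof.* By (6) and (7), the first statement holds with

$$v(R)=\frac1\beta\left[\ln\frac{Z_R(\beta)}{Z_1(\beta)^2}-\ln\frac{Z_R(2\beta)}{Z_1(2\beta)^2}\right],\qquad Z_R=Z^{\rm dir}\pm Z^{\rm ex}.\tag{10}$$

The upper sign is for singlets. The electron paths $X,X'$ start at $0,R$. They end at $0,R$ in $Z^{\rm dir}$ and at $R,0$ in $Z^{\rm ex}$.

We compute $Z_R-Z_1^2$ up to $\tilde O(\Delta^{-2r})$ and quote contributions in units of $t^{2r}\Delta^{1-2r}$. For the leading paths we may drop the error in (4) and integrate all durations over $(0,\infty)$. The overall time position gives a factor $\beta+O(\delta)$.

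Each stay of an electron at a site outside $\{0,R\}$ then gives a factor $1/\Delta$. We also need the integral over two stays at such sites $z,z'$ that are required to overlap in time. There are four orders of arrival and departure, each with three consecutive durations, so this integral is

$$\frac{4}{\Delta^2(2\Delta+U\delta_{zz'})}.\tag{11}$$

*Exchange paths.* Some excursion must swap the electrons, which takes at least $2r$ jumps. By (5) only paths of order $2r-1$ matter. In these there is a single excursion, and both electrons follow shortest paths.

The difference $|X'|-|X|$ drops by one at each jump. Hence there is exactly one interval in which $|X|=|X'|=k$, for some $0\le k\le r$, and only in this interval can the electrons meet. The cases $k=0$ and $k=r$ contribute $N^2/u$ each. For every other $k$, Eq. (11) gives $2$ for a pair of paths with different sites at distance $k$, and $4/(2+u)$ for a pair with the same site. Therefore

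$$Z^{\rm ex}\simeq\beta\left[\frac{2N^2}u+2(r-1)N^2+Q\Big(\frac4{2+u}-2\Big)\right].\tag{12}$$

*Direct paths.* The difference $Z^{\rm dir}-Z_1^2$ is the integral of $e^{-\mathcal S}-e^{-\mathcal S_X-\mathcal S_{X'}}$ over pairs of closed one-electron paths. From (2),

$$\mathcal S-\mathcal S_X-\mathcal S_{X'}=U\lambda-J,\qquad J=\frac\Delta2\iint e^{-|s-s'|}\delta_{X(s),X'(s')}\,ds\,ds',$$

where $\lambda$ is the time spent on the same site. The integrand vanishes unless some site is visited by both paths.

Pairs that pass through the swapped configuration have order at least $4r-2\ge2r$ in both terms and are negligible. For the other pairs $A=A_X\cup A_{X'}$, so we may assume $|A_X|,|A_{X'}|\le\delta$. We now apply (5) to each electron separately, with total order $j=j_X+j_{X'}$. There are two cases.

(a) *$X$ visits $R$, or $X'$ visits $0$.* Then $j\ge2r-1$. Equality requires one electron to rest while the other goes to it and returns along shortest paths. The stay at the far end gives $1/U$ in place of $1/\Delta$. The contribution is $2\beta N^2(1/u-1)$.

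(b) *All common sites lie outside $\{0,R\}$.* If $z$ is a common site, then
$$j\ge(2|z|-1)+(2|R-z|-1)\ge2r-2 .$$
Here we gain an extra factor $\tilde O(\Delta^{-1})$. Indeed $J\le\Delta\delta^2/2$, which bounds the integrand up to a constant when $\lambda=0$. When $\lambda>0$, two excursions overlap, and one starting time is confined to a set of measure $O(j\delta)$.

Only $j=2r-2$ therefore matters. Each electron then makes one shortest round trip to $z$, the site $z$ lies on a shortest path from $0$ to $R$, and it is the only common site. There are $Q$ such pairs of trips. By the same two estimates, we may replace $e^{J-U\lambda}-1$ by $(e^{-U\lambda}-1)+J$.

By (11), the first term contributes $\beta Q[4/(2+u)-2]$. In the second term, let $\sigma,\sigma'$ be the durations of the two stays at $z$, and let $s,s'$ be the starting times of the trips. Then $J=\frac\Delta2\sigma\sigma'e^{-|s-s'|}(1+O(\delta))$. Since $\iint_{[0,\beta]^2}e^{-|s-s'|}ds\,ds'=2(\beta-1+e^{-\beta})$, this term contributes $Q(\beta-1)$.

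Adding the cases,

$$Z^{\rm dir}-Z_1^2\simeq\beta\left[2N^2\Big(\frac1u-1\Big)+Q\Big(\frac4{2+u}-1\Big)\right]-Q.\tag{13}$$

Equations (12) and (13) give $Z_R-Z_1^2\simeq-\beta w-Q$, with $w$ as in (9). We have $\ln(Z_R/Z_1^2)=(Z_R-Z_1^2)(1+\tilde O(\Delta^{-1}))$. The constant $-Q$ cancels in (10), which proves (8). The lower bounds on the order hold for all $|R|\ge r$, and the constants in (5) do not depend on $R$. This proves the last statement. ∎

At fixed total momentum the basis states are labelled by $\pm R$. The norm bound of Theorem 1 holds at almost every momentum, and by continuity at every momentum. By the min–max principle, each $\pm R$ with $w(R)<0$ gives a band of discrete eigenvalues at $2E_1+v(R)$, of width $O(\Delta^{-\infty})$.

The ground state is selected by the smallest $r$ for which some $w_s$ is negative, provided no coefficient at a smaller distance vanishes. Since $\mathcal U\to P$, the probability of finding the electrons at the minimizing separations tends to one.

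Two known results serve as checks. For $r=1$, Eq. (8) gives $t^2/\varepsilon_p-4t^2/U$ [2,3]. Along an axis, $N=1$ and $Q=r-1$, so

$$w_s=r+1-\frac{8(r-1)}{u+2}-\frac4u .$$

This is negative for some $r$ exactly when $u<6$. The static one-dimensional threshold $12\varepsilon_p$ [6,7] thus also marks the end of binding at algebraic order for quantum phonons.

Off the axes, shortest paths can avoid each other and $Q/N^2$ is smaller. For example, take $R=(3,2)$. The products $N(z)N(R-z)$ are $6,4$ at $|z|=1$ and $3,6,1$ at $|z|=2$. The other two distances follow by symmetry, so $Q=2(52+46)=196$. Since $w_s$ increases with $u$, it has at most one zero $u_R$. The values are:

| $R$ | $N$ | $Q$ | $w_s$ | $u_R$ |
|---|---|---|---|---|
| $(1,0)$ | 1 | 0 | $2-4/u$ | $2$ |
| $(1,1)$ | 2 | 2 | $6-16/(u+2)-16/u$ | $(5+\sqrt{73})/3\approx4.51$ |
| $(2,1)$ | 3 | 10 | $12-80/(u+2)-36/u$ | $(23+\sqrt{745})/6\approx8.38$ |
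| $(2,2)$ | 6 | 54 | $18-432/(u+2)-144/u$ | $15+\sqrt{241}\approx30.52$ |
| $(3,1)$ | 4 | 28 | $20-224/(u+2)-64/u$ | $\approx12.90$ |
| $(3,2)$ | 10 | 196 | $-12-1568/(u+2)-400/u$ | none |
| $(4,1)$ | 5 | 60 | $30-480/(u+2)-100/u$ | $\approx17.71$ |
| $(1,1,1)$ | 6 | 24 | $-192/(u+2)-144/u$ | $\infty$ |
| $(2,1,1)$ | 12 | 148 | $-132-1184/(u+2)-576/u$ | none |

The axial zeros for $r=2,3,4,5$ are $2.91$, $3.56$, $4$ and $4.31$. For $u\le4$ we have $w_s(1,1)<w_s(2,0)$, and $w_s(2,2)<w_s(3,1)$ for all $u$. On the square lattice the ground-state separation, up to lattice symmetries, is therefore

$$(1,0)\ \xrightarrow{\ 4\ }\ (1,1)\ \xrightarrow{\ 9.03\ }\ (2,1)\ \xrightarrow{\ 16.76\ }\ (2,2)\ \xrightarrow{\ 61.05\ }\ (3,2).\tag{14}$$

The sequence starts at $U/\varepsilon_p=2$, and the numbers on the arrows are the values of $U/\varepsilon_p$ at which the separation changes. Between these values $E_B$ is given by (8). In particular,

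$$E_B(U=\infty)=-\big(12+o(1)\big)\frac{t^{10}}{(2\varepsilon_p)^9}\qquad(d=2).\tag{15}$$

For $d\ge3$ the first two pairs are the same. They are followed by $(1,1,1)$ for every finite $u>(5+\sqrt{73})/3$. At $U=\infty$, the last row of the table gives $E_B\le-(132+o(1))\,t^8/\Delta^7$.

The energy $E_2$ is nondecreasing in $U$. Hence, **for $d\ge2$ and any $t,\omega>0$, there is a finite coupling above which $E_B<0$ for all $0\le U\le\infty$.**

The number of bound singlet bands grows without limit as $\varepsilon_p\to\infty$. To see this, take $R=(m,m)$ and consider the probabilities $N(z)N(R-z)/N$ at fixed $|z|$, with $0<|z|<r$. Off-diagonal sites occur in mirror pairs. A diagonal site has probability $p\le\frac23$, because each of its two neighbours on that level has probability at least $p/4$. The sum of squares is thus at most $p^2+(1-p)^2/2\le\frac12$. This gives $Q\le(r-1)N^2/2$, and $w_s\le(5-r)N^2/2<0$ for all $m\ge3$.

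For triplets, $Q\le(r-1)N^2$ gives $w_t>0$ at every separation. Any triplet binding energy is therefore $O(\Delta^{-\infty})$.

### B. Adiabatic regime

We now fix $t$ and $\varepsilon_p$ and let $\omega$ be small. No expansion in $t/\varepsilon_p$ is made. Let $T_0$ be the bare hopping operator. For a normalized electronic wave function $\psi$ with density $\rho$, put

$$\mathcal E(\psi)=\langle\psi,T_0\psi\rangle-\varepsilon_p\sum_x\rho(x)^2 .$$

Let $e_1$ be the infimum of $\mathcal E$ for one electron. Let $e_2$ be its infimum over symmetric two-electron functions with $\psi(x,x)=0$. The electron is *self-trapped* if $e_1<-2dt$. A function supported on one site shows that this holds at least for $\varepsilon_p>2dt$.

#### 1. One-electron case

We bound $E_1$ from below by localization, following the idea of Lieb and Thomas [12]. Let $\chi$ be the normalized lowest sine mode of a cube with $L^d$ sites, and let $\chi_a$ be its translates. Then $\sum_a\chi_a^2=1$ and

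$$\sum_a\chi_aH\chi_a=H-\Big(1-\cos\frac\pi{L+1}\Big)T_0 .$$

Within one cube, only $L^d$ oscillators couple to the electron. Drop their kinetic energy and minimize over their displacements. This gives $\chi_aH\chi_a\ge(e_1-\omega L^d/2)\chi_a^2$, and so

$$E_1\ge e_1-\tfrac12\omega L^d-\pi^2dt/L^2 .\tag{16}$$

We also need the tail of a self-trapped polaron. If $e_1<-2dt$, the infimum is attained [13]. A minimizer $\varphi$ can be chosen positive, and it satisfies

$$(T_0-\Delta\varphi^2)\varphi=\mu\varphi,\qquad\mu=e_1-\varepsilon_p\sum\varphi^4<-2dt .$$

Let $G(x-y)$ be the kernel of $\mathcal G=(T_0-\mu)^{-1}$. We claim that $\varphi\asymp G$, meaning that the ratio lies between two positive constants.

The lower bound follows from $\varphi=\mathcal G(\Delta\varphi^3)\ge\Delta\varphi(0)^3G$. For the upper bound, expand $G$ in lattice walks and cut each walk at its first visit to $y$. This gives $G(y)G(x-y)\le G(0)G(x)$.

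Now split $\Delta\varphi^2=V_1+V_2$, where both parts are nonnegative, $V_1$ has finite support, and $G(0)\sum V_2\le\frac12$. Then $\mathcal GV_1\varphi\le CG$ and $\mathcal GV_2G\le G/2$. Also, $\mathcal GV_2$ is a contraction in the supremum norm. Iterating $\varphi=\mathcal GV_1\varphi+\mathcal GV_2\varphi$ gives $\varphi\le2CG$, which proves the claim.

Write $x=(k,y)$ with $y\in\mathbb Z^{d-1}$. A Fourier transform in $y$ gives

$$G(k,y)=\int\frac{d^{d-1}p}{(2\pi)^{d-1}}\frac{e^{ip\cdot y-\kappa(p)|k|}}{2t\sinh\kappa(p)},\qquad2t\cosh\kappa(p)=|\mu|-2t\sum_j\cos p_j .$$

Here $\kappa(0)>0$ and $\kappa(p)-\kappa(0)\asymp|p|^2$ on $[-\pi,\pi]^{d-1}$. Put $\gamma(k)=(1+|k|)^{-(d-1)/2}e^{-\kappa(0)|k|}$. Gaussian bounds on the integral and Parseval's identity yield

$$G(k,y)\le G(k,0)\asymp\gamma(k),\qquad\sum_yG(k,y)G(k',y)\asymp\gamma(|k|+|k'|).\tag{17}$$

#### 2. Two-electron case

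Let $c_*$ be the infimum of $\int|\nabla f|^2/\int f^4$ over real normalized functions on $\mathbb R^2$. A Gaussian shows that $c_*\le2\pi$. The known numerical value is $c_*\approx5.85$ [14].

**Theorem 2.** *Suppose that $d\ge2$ and the electron is self-trapped, or that $d=2$ and $\varepsilon_p>c_*t/2$. Then $e_2<2e_1$. For all $0\le U\le\infty$ and $\omega\le t$,*

$$E_B\le e_2-2e_1+C_d\,t\,(\omega/t)^{2/(d+2)} .\tag{18}$$

*Hence there is an $\omega_0>0$, independent of $U$, such that $E_B<0$ for all $\omega<\omega_0$.*

*Proof.* The product of $\psi$ with the coherent state $\langle b_i\rangle=\sqrt{\varepsilon_p/\omega}\,\rho(i)$ has energy $\mathcal E(\psi)$. Thus $E_2\le e_2$ for every $U$. Taking $L=\lceil(t/\omega)^{1/(d+2)}\rceil$ in (16) gives (18). It remains to show that $e_2<2e_1$.

*Self-trapped case.* Let $a=\varphi$ and $b=\varphi(\cdot-R)$, and define

$$I_1=\sum ab,\qquad I_2=\sum a^2b^2,\qquad I_3=\sum a^3b .$$

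Let $\Phi=a\otimes b+b\otimes a$, and let $\Phi_D$ be its restriction to the diagonal. We use the trial function $\psi=\Phi-\Phi_D$, for which $\|\psi\|^2=2+2I_1^2-4I_2$.

Put $V=\Delta(a^2+b^2)$, $h=T_0-V-\mu$ and $K=h\otimes1+1\otimes h$. Then $ha=-\Delta b^2a$ and $hb=-\Delta a^2b$. Consequently

$$\langle\Phi,K\Phi\rangle=-4\Delta(I_2+I_1I_3),\qquad(K\Phi)(x,x)=-V(x)\Phi(x,x).$$

Every hop leaves the diagonal, so $\langle\Phi_D,K\Phi_D\rangle=\sum(2|\mu|-2V)\Phi_D^2$. Since $\sum\Phi_D^2=4I_2$, these identities give

$$\langle\psi,K\psi\rangle=8|\mu|I_2-4\Delta(I_2+I_1I_3).$$

Now use $-\varepsilon_p\rho^2\le-V\rho+V^2/4\varepsilon_p$ and $\sum V^2/4\varepsilon_p=2\varepsilon_p\sum\varphi^4+\Delta I_2$. We obtain

$$e_2-2e_1\le\Delta I_2+\frac{(4|\mu|-2\Delta)I_2-2\Delta I_1I_3}{1+I_1^2-2I_2}.\tag{19}$$

Choose $R=(\ell,0,\dots,0)$ with $\ell\to\infty$. From (17), $I_1\asymp\ell\gamma(\ell)$ and $I_3\ge a(0)^3b(0)\ge c\,\gamma(\ell)$. On each plane $x_1=k$, bound one factor $ab$ in $I_2$ by its maximum. This gives

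$$I_2\le C\sum_k\gamma(k)\gamma(\ell-k)\,\gamma(|k|+|\ell-k|).$$

For $0\le k\le\ell$ and $d\ge2$,

$$\gamma(k)\gamma(\ell-k)\le C\gamma(\ell)\,[1+\min(k,\ell-k)]^{-1/2}.$$

The terms with $k$ outside this range sum to $O(\gamma(\ell)^2)$. Therefore

$$I_2\le C\sqrt\ell\,\gamma(\ell)^2,\qquad I_1I_3\ge c\,\ell\,\gamma(\ell)^2 .\tag{20}$$

The denominator in (19) tends to one, so the right-hand side is negative for large $\ell$.

*Remaining case: $d=2$ and $e_1=-4t$.* Since $\varepsilon_p>c_*t/2$, there is a normalized $f\in C_c^\infty(\mathbb R^2)$ with $t\int|\nabla f|^2<2\varepsilon_p\int f^4$. Take

$$\psi(x,y)\propto f(x/\ell)f(y/\ell)F(x-y),\qquad F(x)=\min\{1,\ln(1+|x|)/\ln\Lambda\}.$$

This function is symmetric and vanishes on the diagonal. The sum $\mathcal D$ of $(\nabla F)^2$ over all bonds is $O(1/\ln\Lambda)$.

At fixed $\Lambda$, the function $1-F$ has finite support. It changes the norm and the density by relative amounts $O(\ell^{-2})$, and the mixed gradient terms in the kinetic energy are $O(\ell^{-3})$. Riemann sums then give

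$$\lim_{\ell\to\infty}\ell^2\,[\mathcal E(\psi)+8t]=2t\int|\nabla f|^2+(2t\mathcal D-4\varepsilon_p)\int f^4 .$$

This is negative for large $\Lambda$. Hence $e_2<-8t=2e_1$. ∎

Equation (20) shows the role of the dimension. The exchange gain grows with the length of the region between the polarons. The repulsive cost grows more slowly, because the two electrons spread transversely. In one dimension both terms are of order $\ell\gamma(\ell)^2$.

The two methods can also be compared. At strong coupling, $\varphi(z)\simeq N(z)(t/\Delta)^{|z|}$ and $|\mu|\simeq\Delta$. In units of $t^{2r}\Delta^{1-2r}$, the right-hand side of (19) then becomes $3(Q+2N^2)-2(r+1)N^2$. This is exactly $w_s$ at $u=\infty$.

### C. Holstein t–J model

In the Holstein t–J model of Ref. [1] the phonons couple to $1-n_i$. A uniform shift and a reflection of the oscillators convert it into (1) at $U=\infty$, plus two further terms. One depends linearly on the electron number and cancels in $E_B$. The other is $J\sum_{\langle ij\rangle}(\vec S_i\cdot\vec S_j-n_in_j/4)$, which is nonpositive for $J\ge0$ and vanishes for one electron.

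Two electrons are therefore bound for every $J\ge0$ in both regimes above. This statement concerns the nearly empty lattice, not holes near half filling.

## IV. Conclusions

We have studied bipolaron formation in the Holstein Hubbard model on the infinite lattice, with the following results.

(i) For $d\ge2$ and any phonon frequency, two electrons bind for all $0\le U\le\infty$ once the coupling is large enough. The value $U=4\varepsilon_p$ marks a change in the shape of the pair, not its dissociation.

(ii) Equations (8) and (9) give the leading polaron–polaron interaction at every separation and in every dimension. They determine the square-lattice sequence (14) and the binding energy (15).

(iii) The separated polaron and inter-site bipolaron bands anticipated in Ref. [1] exist on the infinite lattice at strong coupling. For $d\ge2$ the number of bound singlet bands grows without limit.

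(iv) For sufficiently slow phonons, binding at all $U$ occurs throughout the self-trapped region in $d\ge2$. On the square lattice, $\varepsilon_p>c_*t/2\approx2.93\,t$ suffices.

These results are asymptotic, and we have not computed the coupling or frequency at which binding at $U=\infty$ sets in. The binding energies at large $U$ are very small, so there is no conflict with simulations at moderate coupling, and a longer-ranged repulsion could easily outweigh them. For triplets, and for the chain at $U\ge12\varepsilon_p$, binding is excluded only up to $O(\Delta^{-\infty})$. Where a leading coefficient vanishes, the next order is needed to identify the lowest pair. This happens at the transition points in (14), and for $R=(1,1,1)$ at $U=\infty$.
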